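\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\hs}{{*}}
\newcommand{\ts}{{\widetilde *}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\title{Full-wave invisibility by Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenleaf, Kurylev, Lassas and Uhlmann determined the finite energy
solutions of the Helmholtz and Maxwell equations in a singular cloak that
may enclose sources. We give one short proof of their theorems, covering
the single coating, the double coating and the cylinder. Although the
cloaking map is singular, its inverse is smooth up to the cloaking surface,
which it collapses to a point or a line. The fields are therefore
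differential forms that are smooth up to each coated side of the surface,
and Stokes' theorem reduces the equations there to the equality of two
traces. A form whose degree exceeds the dimension of the collapsed set has
trace zero. This accounts both for invisibility and for the hidden boundary
conditions.
\end{abstract}

\section{Introduction}

A transformation optics cloak is made by blowing up a point of a background
medium to a surface $\Sigma$ and transporting the material parameters by the
blow-up map $F$. The construction was introduced for electrostatics in
\cite{GLU} and for electromagnetic waves in \cite{PSS}; see \cite{Le} for a
related planar scheme and \cite{GKLU4} for a survey. Away from $\Sigma$, the
chain rule turns waves in the background into waves in the cloak. On
$\Sigma$ the parameters degenerate, and one must find out which waves
satisfy the equations across it.

Greenleaf, Kurylev, Lassas and Uhlmann \cite{GKLU1} settled this for
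distributional solutions of finite energy, at every frequency and with
sources in the cloaked region. If both sides of a sphere $\Sigma$ are
coated, the exterior wave is a transported background wave and is
independent of the interior one. If only the outer side is coated, the
interior wave must in addition satisfy a hidden boundary condition. This is
the Neumann condition for the Helmholtz equation, and the vanishing of both
tangential fields for Maxwell's equations. With their variants for linings
and cylinders, these results are Theorems 3.5, 3.8, 3.11, 5.1, 6.1, 7.1 and
8.2 of \cite{GKLU1}, in the numbering of the final arXiv version. We prove
all seven.

The proofs in \cite{GKLU1} treat the cases in turn. They remove the blown-up
set by capacity theory, integrate by parts outside a neighborhood of
$\Sigma$, and estimate the boundary terms as the neighborhood shrinks. The
same method is used for wormholes in \cite{GKLU2}. For the scalar single
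coating there is a brief variational argument in \cite[\S2.1]{GKLU3}, which
starts from a decomposition of the weighted Sobolev space quoted from
\cite{GKLU1}. Weighted spaces are also the basis of the work of Hetmaniuk
and Liu \cite{HL} and, in the plane, of Liu and Zhou \cite{LZ}. This route
does not carry over directly to Maxwell's equations, for a reason given at
the end of \S3. Weder \cite{W1,W2} showed by a cutoff argument that the
exterior Maxwell operator is essentially self-adjoint, and noted that the
tangential fields vanish on the outer side of $\Sigma$. He defines solutions
through self-adjoint extensions, not through the equations across $\Sigma$.
Limits of nonsingular approximate cloaks \cite{KOVW,LaZ,NT} are a separate
problem, which we do not consider.

Our proof works with $G=F^{-1}$. Near $\Sigma$ this is the polar coordinate
map $(\tau,\omega)\mapsto\tau\omega$, which is smooth at $\tau=0$. Both
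equations consist of identities $d\alpha=\kappa$, where $\alpha$ is the flux
form $\hs du$ or one of the $1$-forms $E,H$. Once $\alpha$ is known to be
smooth at the blown-up point, $G^*\alpha$ is smooth up to $\Sigma$, and its
restriction to $\Sigma$ is zero because $G$ is constant there. The ordinary
Stokes theorem then finishes the proof. There are no boundary terms to
estimate, no capacity theory is needed, and the same two lemmas serve for
both equations and every coating. The rate at which the metric degenerates
appears only in \S4.2, where we match our definition of a scalar solution
with the original one.

Apart from basic facts about Sobolev spaces and their traces, the only
result of analysis that we quote is interior elliptic regularity
\cite[Ch.~7]{T}: if $L$ is an elliptic system with smooth coefficients, a
distribution $v$ is smooth on every open set on which $Lv$ is smooth.

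The theorems are due to \cite{GKLU1}. So are the use of forms to state the
Maxwell problem and the plan of removing the singular set before applying
elliptic regularity. Lemma \ref{remove} is a case of Bochner's removable
singularity theorem \cite{B,HP}, with its standard proof. Regarding polar
coordinates as a smooth blow-down map is customary in geometric analysis;
see, e.g., \cite{Me}. Our contribution is to use that smoothness in place of
the analysis at $\Sigma$.

We describe the coatings in \S2 and prove the two lemmas in \S3. They are
applied to the Helmholtz equation in \S4, to Maxwell's equations in \S5, and
to the lined cylinder in \S6. The appendix, \S7, allows the cylinder an
arbitrary radial profile.

\section{Geometry of the coatings}

Manifolds are smooth, have dimension $n$, and contain their boundaries. The
physical space $N$ is divided by a hypersurface $\Sigma$ into an exterior
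$N_1\supset\p N$ and a cloaked region $N_2$. We put
$\overline N_j=N_j\cup\Sigma$. The virtual space is a disjoint union
$M=M_1\cup M_2$ with a smooth Riemannian metric $g$. We specify each
construction of \cite{GKLU1} by the inverse maps
$G_j:\overline N_j\to M_j$ and the blown-up sets $\gamma_j\subset M_j$.

\medskip
\noindent{\bf Single coating.}
Here $N=M_1=\overline B(0,2)\subset\R^n$, $\Sigma=\{|y|=1\}$, and
\[
G_1(y)=2(|y|-1)\frac{y}{|y|},\qquad \gamma_1=\{0\}.
\]
Inside, $M_2=\overline N_2$ carries any smooth metric, $G_2$ is the
identity, and $\gamma_2=\emptyset$. We call side $1$ \emph{coated} and side
$2$ \emph{bare}.

\medskip
\noindent{\bf Double coating.}
The exterior is as before. Now $M_2$ is a round sphere with poles $SP$ and
$NP$ at distance $\ell$, and
\[
G_2(y)=\exp_{SP}(\ell y),\qquad \gamma_2=\{NP\}.
\]
Both sides are coated.

In both constructions a coated side has collar coordinates
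$(\tau,\omega)\in[0,\tau_0)\times\mathbb S^{n-1}$ in which
\begin{equation}\label{polar}
G_j(\tau,\omega)=\exp_{O_j}(\tau\omega),\qquad \gamma_j=\{O_j\}.
\end{equation}
The same holds for the coatings of arbitrary compact domains and metrics in
\cite[\S9]{GKLU1}. We include these under the names single and double
coating.

\medskip
\noindent{\bf Cylinder.}
Take the product of the double coating of a disc with the $z$-axis. Then
$n=3$, the surface $\Sigma$ has coordinates $(\theta,z)$, each $\gamma_j$ is
a line $\{O_j\}\times\R$, and $G_j(\theta,z)=(O_j,z)$ on $\Sigma$.

\medskip
The proofs rest on the following property, visible in the formulas above.
\begin{quote}
\emph{On a coated side, $G_j:\overline N_j\to M_j$ is smooth and proper. It
maps $\Sigma$ onto $\gamma_j$, an interior submanifold of codimension at
least two, and it maps $N_j$ diffeomorphically onto
$M_j\setminus\gamma_j$.}
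\end{quote}

Write $\gamma=\gamma_1\cup\gamma_2$, and let $G=G_j$ on $N_j$. The cloaking
metric is $\wt g=G^*g$ on $N\setminus\Sigma$. Throughout, a tilde denotes
pullback:
\[
\wt\alpha=G^*\alpha .
\]
This is a bijection between measurable forms on $M$ and on $N$, modulo null
sets. We choose orientations preserved by $G$. (For the scalar equation they
are needed only near $\Sigma$ and its images, where they always exist.) Off
$\Sigma$ the map $G$ is an isometry. Hence pullback commutes there with $d$,
preserves $L^2$ norms, and takes the Hodge operator $\hs$ of $g$ to the
Hodge operator $\ts$ of $\wt g$.

We say that $\wt\alpha$ has \emph{finite energy} if
\[
\int_{K\setminus\Sigma}|\wt\alpha|_{\wt g}^2\,dV_{\wt g}<\infty
\quad\text{for every compact }K\subset N .
\]
Equivalently, $\alpha\in L^2_\loc(M)$, that is, $\alpha$ is square
integrable on each compact subset of $M$. The spaces are compact except for
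the cylinder. There we read all integrability conditions locally, since
\cite[Thms.~7.1, 8.2]{GKLU1} assume no decay of the fields on $M$.

\section{Differential forms at the cloaking surface}

Let $a$ be a $p$-form and $b$ a $(p+1)$-form on an oriented manifold $Y$. We
say that \emph{$da=b$ holds on $Y$} if both have locally integrable
coefficients and
\begin{equation}\label{weak}
\int_Y\big(b\wedge\phi+(-1)^p a\wedge d\phi\big)=0
\end{equation}
for every test form $\phi$, meaning every smooth $(n-p-1)$-form with compact
support in $Y\setminus\p Y$. No metric is involved. Note that test forms on
$N$ need not vanish on $\Sigma$, whereas test forms on $N_j$ vanish near it.

\begin{lemma}\label{remove}
If $\wt\alpha$ and $\wt\kappa$ have finite energy and
$d\wt\alpha=\wt\kappa$ holds on $N_j$, then $d\alpha=\kappa$ holds on $M_j$.
\end{lemma}

\begin{proof}
A change of variables gives the equation on $M_j\setminus\gamma_j$, which
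settles the bare case. On a coated side, let $r$ be the distance to
$\gamma_j$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/2]$
and to $1$ on $[1,\infty)$, and put $\chi_t=\chi(r/t)$. If $\phi$ is a test
form on $M_j$ and $t$ is small, then $\chi_t\phi$ is a test form on
$M_j\setminus\gamma_j$. With $U_t=\operatorname{supp}\phi\cap\{r<t\}$, we get
\begin{align*}
\Big|\int\chi_t\big(\kappa\wedge\phi+(-1)^p\alpha\wedge d\phi\big)\Big|
&=\Big|\int\alpha\wedge d\chi_t\wedge\phi\Big|\\
&\le Ct^{-1}\operatorname{vol}(U_t)^{1/2}\,\|\alpha\|_{L^2(U_t)} .
\end{align*}
Since $\operatorname{vol}(U_t)\le Ct^2$, the right side tends to $0$ with
$t$. Dominated convergence on the left gives \eqref{weak}.
\end{proof}

Orient $\Sigma$ as the boundary of $N_2$. The \emph{trace} from side $j$ of
a form $\alpha$ on $M_j$ is
\[
T_j\alpha=(G_j|_\Sigma)^*\alpha .
\]
On a coated side we use this only when $\alpha$ is smooth near $\gamma_j$.
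On a bare side it is the tangential boundary value on $\p M_2$. For
$\alpha,d\alpha\in L^2(M_2)$ that value has its usual weak meaning
\cite[\S3.5]{Mo}: it is defined by Stokes' formula \eqref{stokes} below.

\begin{lemma}\label{jump}
Let $\alpha$ be a $p$-form on $M_j$, smooth near $\gamma_j$, with $\alpha$
and $\kappa=d\alpha$ in $L^2_\loc(M_j)$. Then $\wt\alpha$ and $\wt\kappa$
are locally integrable on $\overline N_j$, and for every test form $\phi$ on
$N$,
\begin{equation}\label{stokes}
\int_{N_j}\big(\wt\kappa\wedge\phi+(-1)^p\wt\alpha\wedge d\phi\big)
=(-1)^j\int_\Sigma T_j\alpha\wedge\phi .
\end{equation}
If side $j$ is coated and $p>\dim\gamma_j$, then $T_j\alpha=0$. If the
hypotheses on $\alpha$ hold on both sides, then
\begin{equation}\label{match}
d\wt\alpha=\wt\kappa\ \text{ holds on }N
\quad\Longleftrightarrow\quad T_1\alpha=T_2\alpha .
\end{equation}
\end{lemma}

\begin{proof}
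On a bare side \eqref{stokes} is the definition of the trace. On a coated
side, $\wt\alpha$ and $\wt\kappa$ are smooth on a neighborhood $W$ of
$\Sigma$ in $\overline N_j$, with $d\wt\alpha=\wt\kappa$, because there they
are pullbacks of smooth forms by a smooth map. Elsewhere they are locally
square integrable. By a partition of unity we may assume that
$\phi|_{\overline N_j}$ is supported in $W$ or in $N_j$. In the first case
\eqref{stokes} is Stokes' theorem for $\wt\alpha\wedge\phi$. In the second
both sides vanish, as $G_j$ is a diffeomorphism on $N_j$.

On a coated side $G_j|_\Sigma$ factors through $\gamma_j$, which carries no
nonzero $p$-form if $p>\dim\gamma_j$. Finally, adding \eqref{stokes} for
$j=1,2$ gives \eqref{match}.
\end{proof}

\noindent{\bf Remark.}
Smoothness near $\gamma_j$ cannot be omitted. In the Euclidean example with
$n=3$, take a nonconstant $q\in C^\infty(\mathbb S^2)$. The form
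$\alpha=d\big(q(x/|x|)\big)$ is $O(|x|^{-1})$, so it is square integrable,
and it is closed on $M_1$ by Lemma \ref{remove}. Yet $\wt\alpha$ restricts
to $dq\ne0$ on $\Sigma$. For $1$-forms, then, finite energy of $\alpha$ and
$d\alpha$ does not by itself eliminate the boundary term.

\section{The Helmholtz equation}

In this section the coating is single or double, $n\ge3$, and $k$ is
arbitrary. The source $f\in L^2(M)$ is smooth near $\gamma$; this includes
every $\wt f\in L^2(N)$ supported away from $\Sigma$. The Dirichlet data $h$
on $\p M_1$ and $\wt h$ on $\p N$ are related by $\wt h=h\circ G$.

\subsection{Finite energy solutions for both coatings}

\begin{definition}\label{defH}
A function $\wt u\in H^1_\loc(N\setminus\Sigma)$ is a \emph{finite energy
solution} of $(\Delta_{\wt g}+k^2)\wt u=\wt f$ if $\wt u$ and its
differential $d\wt u$, computed on $N\setminus\Sigma$, have finite energy,
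and
\begin{equation}\label{helm}
d(\ts\,d\wt u)=\ts(\wt f-k^2\wt u)\quad\text{holds on }N .
\end{equation}
\end{definition}

In coordinates, with $w=|\wt g|^{1/2}$ and $\sigma=(w\,\wt g^{\,ij})$,
equation \eqref{helm} reads
\begin{equation}\label{coord}
\int_N\big(\sigma\nabla\wt u\cdot\nabla\phi
+w(\wt f-k^2\wt u)\phi\big)\,dy=0
\end{equation}
for all test functions $\phi$. We check in \S4.2 that this is the notion of
\cite[Def.~3.4]{GKLU1}.

\begin{theorem}[{\cite[Thms.~3.5, 3.8]{GKLU1}}]\label{thmH}
For a measurable function $u$ on $M$, these two statements are equivalent.
\begin{enumerate}
\item $\wt u$ is a finite energy solution of
$(\Delta_{\wt g}+k^2)\wt u=\wt f$, and $\wt u|_{\p N}=\wt h$.
\item $u\in H^1(M)$ solves $(\Delta_g+k^2)u=f$ on $M_1$ and on $M_2$, with
$u|_{\p M_1}=h$ and, for the single coating, $\p_\nu u|_{\p M_2}=0$.
\end{enumerate}
In particular, a solution on $M$ with nonzero Neumann data on $\p M_2$ does
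not give a finite energy solution on $N$.
\end{theorem}

\begin{proof}
Put $\alpha=\hs du$ and $\kappa=\hs(f-k^2u)$. Each statement implies that
\begin{equation}\label{common}
u\in H^1(M)\quad\text{and}\quad d\alpha=\kappa\ \text{ holds on }M .
\end{equation}
For the second this is part of the statement. For the first, apply Lemma
\ref{remove} to $u$ and then to $\alpha$.

We may therefore assume \eqref{common}. Then $\wt u$ and $d\wt u$ have
finite energy, and the two Dirichlet conditions are equivalent. By elliptic
regularity $u$ is smooth near $\gamma$. By Lemma \ref{jump}, equation
\eqref{helm} holds exactly when $T_1\alpha=T_2\alpha$, and $T_j\alpha=0$ on
each coated side. For the double coating no condition remains. For the
single coating the condition is $0=T_2\alpha=\p_\nu u\,dS$, where $\nu$ is
the outward $g$-unit normal of $\p M_2$.
\end{proof}

\noindent{\bf Remarks.}
(i) The theorem gives invisibility. Suppose that $f=0$ on $M_1$ and that the
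problem on $M_2$ is solvable, as it is when $k^2$ is not one of its
eigenvalues. Since $G$ is the identity on $\p N$, the Cauchy data (boundary
value and flux) of the finite energy solutions are exactly those of the
empty background $(M_1,g)$.

(ii) For the double coating with a sound-hard lining
\cite[Def.~3.10]{GKLU1}, identity \eqref{coord} is required on $N_1$ and on
$N_2$ separately, for test functions smooth up to $\Sigma$. Adding the two
identities gives \eqref{coord}. Conversely, each follows from statement 2 by
\eqref{stokes}, because both traces vanish. Thus the lining does not change
the solutions, which proves \cite[Thm.~3.11]{GKLU1}.

\subsection{Comparison with the measure-valued flux}

Let $X$ be the completion of $C^\infty(N)$ in the norm
\[
\|v\|_X^2=\int_{N\setminus\Sigma}
\big(\sigma\nabla v\cdot\nabla\bar v+w|v|^2\big)\,dy .
\]
In \cite{GKLU1} the flux in \eqref{coord} is $D_{\wt g}\wt u$, where
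$D_{\wt g}$ is the continuous extension of $v\mapsto\sigma\nabla v$ to a map
from $X$ into measures. The next lemma shows that this gives the same
solutions.

\begin{lemma}
For $v\in X$, the measure $D_{\wt g}v$ is the $L^2(N,dy)$ function
$\sigma\nabla v$. Every solution in the sense of Definition \ref{defH}
belongs to $X$.
\end{lemma}

\begin{proof}
By \eqref{polar} and the Gauss lemma, $\wt g=d\tau^2+\tau^2m_\tau$ on a
coated side, where the metrics $m_\tau$ on $\mathbb S^{n-1}$ are smooth and
nondegenerate down to $\tau=0$. So $w$ and $\sigma^{\tau\tau}$ are
$O(\tau^{n-1})$, and the other entries of $\sigma$ are $O(\tau^{n-3})$. In
particular $w$ and $\sigma$ are bounded. Hence $H^1(N,dy)\subset X$, and
$|\sigma\xi|^2\le C\sigma\xi\cdot\bar\xi$. The latter gives
$\|\sigma\nabla v\|_{L^2}\le C\|v\|_X$, which proves the first claim.

If $\wt u$ is a solution, then $u\in H^1(M)$ is smooth near $\gamma$, so
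$\wt u\in H^1(N_j,dy)$ for $j=1,2$. Subtract an $H^1(N,dy)$ extension of
$\wt u|_{N_2}$. This leaves a function $v$ that is $H^1$ on $N_1$ and zero
on $N_2$. Let $v_t=\chi(\tau/t)v$ in the outer collar and $v_t=v$ elsewhere.
Then $v_t\in H^1(N,dy)$, and as $t\to0$,
\[
\|v-v_t\|_X^2\le C\int_{0<\tau<t}
\big(|\nabla v|^2+(1+\tau^2/t^2)|v|^2\big)\,dy\longrightarrow0 .
\]
Hence $v$, and with it $\wt u$, lies in $X$.
\end{proof}

The test functions of \cite{GKLU1} vanish on $\p N$, not necessarily near
it. This is immaterial: the flux is in $L^2$, so \eqref{coord} extends by
density to all $\phi\in H^1_0(N,dy)$.

\section{Maxwell's equations}

Let $n=3$ and $k\ne0$, and take any of the three constructions. The
permittivity and permeability are both $|g|^{1/2}g^{ij}$, and likewise for
$\wt g$. For $1$-forms $E,H$ and a current $2$-form $J$, the equations on
$M$ are
\begin{equation}\label{max}
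dE=ik\,\hs H,\qquad dH=-ik\,\hs E+J .
\end{equation}
We assume that $J$ is smooth on $M$; this includes every smooth $\wt J$
supported away from $\Sigma$.

Distributional solutions of \eqref{max} are smooth in the interior of $M$,
and so are classical. Indeed, applying $d$ gives $d\hs H=0$ and
$ik\,d\hs E=dJ$. With $\delta$ the codifferential, it follows that
\begin{equation}\label{hodge}
\begin{aligned}
(d\delta+\delta d-k^2)E&=ik\,\hs J-(ik)^{-1}d\hs dJ,\\
(d\delta+\delta d-k^2)H&=\delta J,
\end{aligned}
\end{equation}
and the Hodge Laplacian $d\delta+\delta d$ is elliptic.

\begin{definition}[{\cite[Def.~4.1]{GKLU1}}]
A pair of $1$-forms $(\wt E,\wt H)$ is a \emph{finite energy solution} of
Maxwell's equations if both have finite energy and
\begin{equation}\label{maxN}
d\wt E=ik\,\ts\wt H,\qquad d\wt H=-ik\,\ts\wt E+\wt J
\qquad\text{hold on }N .
\end{equation}
\end{definition}

In \cite{GKLU1} the fields are also classical up to $\p N$ and satisfy a
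boundary condition there. As $G$ is a diffeomorphism near $\p N$, any such
requirement may be added to statement 1 of the theorems below, and its
transform to statement 2. Conditions on the tangential fields are unchanged
by the transform, since $G$ is the identity on $\p N$.

\begin{theorem}[{\cite[Thms.~5.1, 6.1, 7.1]{GKLU1}}]\label{thmM}
For measurable $1$-forms $E,H$ on $M$, these two statements are equivalent.
\begin{enumerate}
\item $(\wt E,\wt H)$ is a finite energy solution on $N$.
\item $E,H\in L^2_\loc(M)$ solve \eqref{max} on $M_1$ and on $M_2$, subject
to
\begin{enumerate}
\item no further condition, for the double coating;
\item $\nu\times E=\nu\times H=0$ on $\p M_2$, for the single coating;
\item $E(\p_z)|_{\gamma_1}=E(\p_z)|_{\gamma_2}$ and
$H(\p_z)|_{\gamma_1}=H(\p_z)|_{\gamma_2}$ as functions of $z$, for the
cylinder.
\end{enumerate}
\end{enumerate}
In particular, a solution on $M$ that violates the relevant condition does
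not give a finite energy solution on $N$.
\end{theorem}

\begin{proof}
By Lemma \ref{remove}, either statement implies that $E,H\in L^2_\loc(M)$
solve \eqref{max} on $M$, so we assume this. Then $\wt E,\wt H$ have finite
energy, and $E,H$ are smooth near $\gamma$ by \eqref{hodge}. By Lemma
\ref{jump}, equations \eqref{maxN} hold exactly when
\[
T_1E=T_2E\quad\text{and}\quad T_1H=T_2H .
\]
If $\gamma_j$ is a point, the traces from side $j$ vanish. On a bare side
they are the tangential fields. This gives (a) and (b). On the cylinder
$G_j(\theta,z)=(O_j,z)$, so
\begin{equation}\label{line}
T_jE=E(\p_z)|_{\gamma_j}\,dz,\qquad T_jH=H(\p_z)|_{\gamma_j}\,dz,
\end{equation}
which gives (c).
\end{proof}

\noindent{\bf Remark.}
Condition (b) is overdetermined, as observed in \cite[\S6]{GKLU1}. If
$(E_0,H_0)$ is a smooth source-free solution on $M_2$, then \eqref{max}
gives $d(E\wedge H_0-E_0\wedge H)=E_0\wedge J$. So (b) forces
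$\int_{M_2}E_0\wedge J=0$ for every such $E_0$. For a current that fails
this test, the single coating has no finite energy solution.

\section{The cylinder with a soft-and-hard lining}

Now only the exterior of the cylinder carries fields, and $\Sigma$ is an
obstacle with the soft-and-hard surface (SHS) condition
$\wt E(\p_\theta)=\wt H(\p_\theta)=0$.

\begin{definition}[{\cite[Def.~8.1]{GKLU1}}]
Finite energy $1$-forms $\wt E,\wt H$ on $N_1$ are an \emph{SHS solution}
if, for both equations in \eqref{maxN}, the integral \eqref{weak} over $N_1$
exists and vanishes for every test $1$-form $\phi$ on $N$ with
$\phi(\p_\theta)=0$ on $\Sigma$.
\end{definition}

\begin{theorem}[{\cite[Thm.~8.2]{GKLU1}}]\label{thmS}
For measurable $1$-forms $E,H$ on $M_1$, these two statements are
equivalent.
\begin{enumerate}
\item $(\wt E,\wt H)$ is an SHS solution on $N_1$.
\item $E,H\in L^2_\loc(M_1)$ solve \eqref{max} on $M_1$.
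\end{enumerate}
\end{theorem}

\begin{proof}
Test forms supported in $N_1$ are admissible, so the first statement implies
the second by Lemma \ref{remove}. Conversely, solutions on $M_1$ are smooth
near $\gamma_1$, so \eqref{stokes} applies with $j=1$. By \eqref{line} their
traces are multiples of $dz$. So is the restriction to $\Sigma$ of an
admissible $\phi$. The right side of \eqref{stokes} therefore vanishes.
\end{proof}

\section{Appendix: Arbitrary radial profiles}

For the cylinder, \cite[\S7]{GKLU1} asks only that $F$ be a radial
stretching, so its inverse need not be smooth up to $\Sigma$. Let $G_j^0$ be
the map of \S2. In a collar of $\Sigma$ a general radial map has the form
\[
G_j(\tau,\theta,z)=G^0_j(\rho(\tau),\theta,z),
\]
where $\rho$ is continuous, $\rho(0)=0$, and $\rho$ is smooth with $\rho'>0$
for $\tau>0$. This map is still continuous and proper, and it agrees with
$G_j^0$ on $\Sigma$. Only the use of Stokes' theorem in Lemma \ref{jump}
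needs another look.

The pullback of a form that is smooth near $\gamma_j$ is
\[
a(\rho(\tau))+\rho'(\tau)\,d\tau\wedge b(\rho(\tau)),
\]
where $a(s)$ and $b(s)$ are forms on $\Sigma$ depending smoothly on $s\ge0$,
and $a(0)$ is the trace. Since $\int_0^t\rho'=\rho(t)$, both $\wt\alpha$ and
$\wt\kappa$ are locally integrable up to $\Sigma$. Apply Stokes' theorem on
$\{\tau\ge t\}$. As $t\to0$, the restriction of $\wt\alpha$ to $\{\tau=t\}$
tends locally uniformly to $T_j\alpha$, and \eqref{stokes} follows. Theorems
\ref{thmM} and \ref{thmS} thus hold, with the same proofs, for every radial
profile.

\end{document}
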